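\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniform homeomorphisms from a single space of a scale]{Uniform homeomorphisms between spheres from a single space of an interpolation scale}
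\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Daher proved that the spheres in a complex interpolation scale are uniformly homeomorphic when an endpoint is uniformly convex, and W. Corr\^ea studied this question in the discrete framework of Lindemulder and Lorist. We show that a condition on one interior space is enough. In the discrete framework, if one interpolation space is superreflexive then all the spheres are bi-H\"older homeomorphic, whatever the sequence structures. For the complex method, if one space is complex uniformly convex, as $L_1$ is, then all of them are, and their spheres are uniformly homeomorphic. Examples show that neither reflexivity nor isomorphism with $\ell_1$ would suffice.
\end{abstract}

\maketitle

\section{Introduction}

M. Daher \cite{Daher} and, independently, N. Kalton (see \cite[Chapter 9]{BeLi}) discovered an analogue of the Mazur maps for complex interpolation scales. We quote it in the form recalled in \cite{CFGT}.

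\begin{theorem}[M. Daher]\label{thm:Daher}
Let $(X_0,X_1)$ be a regular couple of reflexive Banach spaces, one of which is uniformly convex. The unit spheres of the spaces $[X_0,X_1]_\theta$, $0<\theta<1$, are mutually uniformly homeomorphic.
\end{theorem}

H\"older estimates in finite dimensions were obtained in \cite{ANNRW}, and the behaviour at the ends of the scale was studied in \cite{CFGT}. Corr\^ea \cite{Correa} stated a version of Theorem \ref{thm:Daher} for the spaces $\cX_z$, $z\in\St=\{0<\Real z<1\}$, of the discrete framework of \cite{LL}. He assumes that the couple is regular and that both sequence structures $\fS_0,\fS_1$ are uniformly convex, reflection invariant and of $c_0$ type. He also points out the obstacle to assuming convexity at only one endpoint. Our first result replaces all these hypotheses with an isomorphic condition on a single space, and strengthens the conclusion.

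\begin{theorem}\label{thm:A}
Let $(\cX_0,\cX_1)$ be any compatible couple of sequentially structured Banach spaces. Suppose that $\cX_{z_0}$ is superreflexive for some $z_0\in\St$, which is the case if one of $\fS_0$, $\fS_1$ is superreflexive. Then the spheres of $\cX_z$ and $\cX_w$ are bi-H\"older homeomorphic for all $z,w\in\St$.

If both $\fS_0$ and $\fS_1$ are $p$-uniformly smooth and $q$-uniformly convex, $1\le p\le2\le q<\infty$, then for all $z,w$ the homeomorphism and its inverse may be taken $\frac pq$-H\"older.
\end{theorem}

A different construction from that of \cite{Correa} is needed even under the hypotheses made there, because the map proposed in that paper need not send spheres to spheres (Observation \ref{obs:zero}). We use no result of \cite{Correa} without proving it.

Our argument also applies outside interpolation theory. By an \emph{embedding} we mean a bounded linear operator which is bounded below.

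\begin{theorem}\label{thm:B}
Let $T_0,T_1:\cA\to\cB$ be joined by a norm continuous path of embeddings. If $\cB/T_0\cA$ is superreflexive, then the spheres of $\cB/T_0\cA$ and $\cB/T_1\cA$ are bi-H\"older homeomorphic.
\end{theorem}

For the complex method we can leave the class of reflexive spaces. Given a complex Banach space $X$, put
\[
\omega_X(\eps)=\sup\{\|y\| : \text{there is $x$ with }\|x\|\ge1-\eps\text{ and }\|x+\lambda y\|\le1\text{ for all }|\lambda|\le1\}.
\]
Following Globevnik \cite{Globevnik}, $X$ is \emph{complex uniformly convex} if $\omega_X(\eps)\to0$ as $\eps\to0$. Uniformly convex spaces have this property. So do $L_1$ \cite{Globevnik}, the trace class and the duals of $C^*$-algebras \cite{DGT}.

\begin{theorem}\label{thm:C}
Let $(X_0,X_1)$ be any compatible couple of complex Banach spaces. If $[X_0,X_1]_\theta$ is complex uniformly convex for one $\theta\in(0,1)$, then it is so for every $\theta\in(0,1)$, and the spheres of these spaces are mutually uniformly homeomorphic.
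\end{theorem}

This contains Theorem \ref{thm:Daher}, since uniform convexity passes from one endpoint to the interior \cite{CR}. Complex uniform convexity does not pass to the interior even from both endpoints \cite{Dilworth,GM}, so the position of $\theta$ matters. Our last result shows that the hypotheses above cannot simply be dropped.

\begin{theorem}\label{thm:D}
There is a regular couple $(V_0,V_1)$ such that the sphere of $[V_0,V_1]_\theta$ is uniformly homeomorphic to the sphere of $\ell_2$ for every $\theta\ne\frac12$, while the sphere of $[V_0,V_1]_{1/2}$ does not embed uniformly into a Hilbert space. One may require in addition either of the following:
\begin{enumerate}
\item $V_0$, $V_1$ and all $[V_0,V_1]_\theta$ with $\theta\ne\frac12$ are isomorphic to $\ell_1$;
\item $V_0$ and $V_1$ are separable and reflexive, and $[V_0,V_1]_\theta=(V_0,V_1)_{\theta,2}$ for all $\theta$.
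\end{enumerate}
\end{theorem}

Several ideas below have earlier sources. Moving a vector along its optimal function is the idea of Daher and Kalton. Recovering a family of spaces from its members on a closed curve is the reiteration principle of \cite{CCRSW}. The link between complex extreme points and uniqueness of extremal discs comes from the theory of complex geodesics \cite{Vesentini,DT}, where multipliers that are real on the circle are a classical tool. Stability of superreflexivity under small perturbations is known from \cite{KO}. Theorem \ref{thm:D} is inspired by the couples of copies of $\ell_1$ in \cite{GM}, whose interpolation spaces all contain $c_0$.

All spaces are complex and nonzero. We call $X$ \emph{$q$-uniformly convex} if there is $c>0$ with
\[
\|\tfrac{x+y}2\|\le1-c\|x-y\|^q\qquad(x,y\in B_X),
\]
and \emph{$p$-uniformly smooth} if there is $C$ with
\[
\|x+y\|^p+\|x-y\|^p\le2\|x\|^p+C\|y\|^p\qquad(x,y\in X).
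\]
Every space is $1$-uniformly smooth. For $p\le2\le q$ both properties pass to subspaces, quotients and $\ell_2$-sums of two spaces (see \cite{Figiel}). The spheres of equivalent norms are bi-Lipschitz homeomorphic, so our conclusions are unaffected by renorming.

\section{The discrete framework for interpolation}

A \emph{sequence structure} on $X$ is a Banach space $\fS$ of $X$-valued sequences indexed by $\Z$, on which translations are isometries, with contractive inclusions $\ell^1(\Z;X)\subset\fS\subset\ell^\infty(\Z;X)$. Fix a compatible couple $(X_0,X_1)$ and a sequence structure $\fS_j$ on each $X_j$, and write $\cX_j=[X_j,\fS_j]$. Let $\fS_1(e)$ be the space of sequences $\vec a=(a_k)$ with $(e^ka_k)\in\fS_1$, normed by $\|(e^ka_k)\|_{\fS_1}$. Put
\[
\cK=\fS_0\oplus_2\fS_1(e),\qquad \cH=\fS_0\cap\fS_1(e),
\]
and regard $\cH$ as the diagonal of $\cK$, which is a closed subspace.

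For $z\in\St$ and $\vec a\in\cH$ the series $\Sigma_z\vec a=\sum_ke^{kz}a_k$ converges absolutely in $X_0+X_1$. The interpolation space $\cX_z$ is the range of $\Sigma_z$ with the quotient norm $\|\cdot\|_z$. The substitution $x_k=e^{kz}a_k$ shows that this is the space $\cX_z^{(2)}$ of \cite{Correa}. For real $z$ it is the space of \cite{LL}, up to equivalence of norms.

Let $R$ be the shift $(R\vec a)_k=a_{k-1}$, acting on $\cK$ and on $\cH$. The first part of the next lemma is the computation of \cite[Lemma 3.11]{CKMR} and \cite[Lemma 6.1]{Correa}. The second is \cite[Lemma 3.8]{LL}.

\begin{lemma}\label{lem:shift}
Let $z\in\St$ and $\theta=\Real z$.
\begin{enumerate}
\item $R-e^z$ is invertible on $\cK$, hence an embedding on $\cH$, and $\cX_z=\cH/(R-e^z)\cH$ isometrically.
\item $\|\Sigma_z\vec a\|_z\le2e\,\|\vec a\|_{\fS_0}^{1-\theta}\|\vec a\|_{\fS_1(e)}^{\theta}$ for all $\vec a\in\cH$.
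\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=e^z$, so that $1<|\lambda|<e$. The operator $R$ is a surjective isometry of $\fS_0$, and $R/e$ is a surjective isometry of $\fS_1(e)$. So $R-\lambda$ is invertible on both spaces. By the Neumann series, the two inverses send $\vec a\in\cH$ to the sequences
\[
u_k=-\lambda^{-k-1}\sum_{j\le k}\lambda^ja_j\quad\text{and}\quad u_k'=\lambda^{-k-1}\sum_{j>k}\lambda^ja_j
\]
respectively. If $\Sigma_z\vec a=0$ these coincide, and then $\vec a\in(R-\lambda)\cH$. Conversely $\Sigma_zR=\lambda\Sigma_z$. Thus $\ker\Sigma_z=(R-\lambda)\cH$, which proves (1).

For (2), let $\vec a\neq0$ and let $A_0,A_1$ be the two norms on the right. For every $n\in\Z$,
\[
\|\Sigma_z\vec a\|_z=e^{-n\theta}\|\Sigma_zR^n\vec a\|_z\le e^{-n\theta}(A_0+e^nA_1).
\]
Choose $n$ with $e^n\le A_0/A_1<e^{n+1}$.
\end{proof}

\begin{observation}\label{obs:zero}
The map of \cite[Theorem 5.6]{Correa} sends $x\in S_{\cX_z}$ to $\Sigma_w\vec a$, where $\vec a\in\cH$ is the element of least norm with $\Sigma_z\vec a=x$. Take $X_0=(\mathbb C,|\cdot|)$, $X_1=(\mathbb C,e^{1/2}|\cdot|)$ and $\fS_j=\ell^2(\Z;X_j)$, which satisfy all the hypotheses made there. Then $\|\vec a\|_{\cH}^2=\sum_k(1+e^{2k+1})|a_k|^2$, and the element of least norm is a multiple of $\big(e^{k\bar z}/(1+e^{2k+1})\big)_k$. For $z=\frac12$ and $w=\frac12+i\pi$, its image under $\Sigma_w$ is a multiple of
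\[
\sum_{k\in\Z}\frac{(-1)^k}{\cosh(k+\frac12)}=0,
\]
as one sees by pairing $k$ with $-1-k$. So the map vanishes identically. For real $z\ne w$, strictness in the Cauchy--Schwarz inequality gives $\|\Sigma_w\vec a\|_w<1$. The gap is in the proof of \cite[Lemma 5.2]{Correa}, where a weight $e^{-nz}$ outside a sum over $k\le n$ is treated as $e^{-kz}$ inside it.
\end{observation}

\section{Optimal representations}

We shall work with spaces of functions whose norm is computed point by point on the boundary. Let $\D$ be the open unit disc, $\T$ its boundary, and $\mathcal O$ the algebra of scalar functions holomorphic near $\overline\D$. We write $\zeta$ for the coordinate function. For $w\in\D$, let $b_w=(\zeta-w)/(1-\bar w\zeta)$ and let $\mu_w$ be harmonic measure on $\T$ at $w$. Put
\[
\kappa(v,w)=\kappa(w,v)=\frac{1+|b_v(w)|}{1-|b_v(w)|}.
\]

\begin{definition}\label{def:module}
A \emph{Calder\'on module} is an $\mathcal O$-module $\cF$ with seminorms $|\cdot|_\xi$, $\xi\in\T$, and linear surjections $f\mapsto f[w]$ onto Banach spaces $(Y_w,\|\cdot\|_w)$, $w\in\D$, called its \emph{fibres}, such that:
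\begin{enumerate}
\item[(a)] $|\phi f|_\xi=|\phi(\xi)|\,|f|_\xi$ and $(\phi f)[w]=\phi(w)f[w]$ for $\phi\in\mathcal O$;
\item[(b)] $\|f\|=\sup_\xi|f|_\xi$ is finite, and $\|y\|_w=\inf\{\|f\|:f[w]=y\}$;
\item[(c)] if $f[w]=0$, there is $h\in\cF$ with $\|f-b_wh\|=0$.
\end{enumerate}
\end{definition}

We identify $f$ and $g$ when $\|f-g\|=0$, so that (c) reads $f=b_wh$. Completeness of $\cF$ is not required. By (a), $|(\phi-\phi(\xi))f|_\xi=0$, and therefore
\begin{equation}\label{eq:freeze}
\Big|\sum_i\phi_if_i\Big|_\xi=\Big|\sum_i\phi_i(\xi)f_i\Big|_\xi
\end{equation}
for finite sums. The axioms are invariant under automorphisms of $\D$, so in each proof we may move one chosen point to $0$.

The basic example is Calder\'on's space $\cF(X_0,X_1)$ of \cite[Section 4.1]{BeLo}. Take a conformal map $\varphi:\St\to\D$ and let $\phi\in\mathcal O$ act as multiplication by $\phi\circ\varphi$. Put $f[\varphi(z)]=f(z)$ and $|f|_{\varphi(j+it)}=\|f(j+it)\|_{X_j}$, and use the zero seminorm at the two remaining points of $\T$. The axioms hold, and $Y_{\varphi(z)}=[X_0,X_1]_{\Real z}$ isometrically.

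For the rest of this section $\cF$ is a Calder\'on module and $B_\cF$ is its closed unit ball.

\begin{lemma}\label{lem:majorant}
If $u$ is continuous on $\T$ and $|f|_\xi\le u(\xi)$ for all $\xi$, then $\|f[w]\|_w\le\int u\,d\mu_w$.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose a polynomial $P$ with $|\Real P-\log(u+\eps)|\le\eps$ on $\T$. Then $\|e^{-P}f\|\le e^\eps$. By Jensen's inequality,
\[
\|f[w]\|_w\le e^{\eps+\Real P(w)}\le e^{2\eps}\exp\int\log(u+\eps)\,d\mu_w\le e^{2\eps}\int(u+\eps)\,d\mu_w.\qedhere
\]
\end{proof}

The following Harnack inequality says that a function which is almost optimal at one point is almost optimal at every point. It replaces the usual duality argument.

\begin{lemma}\label{lem:harnack}
For $f\in B_\cF$ and $v,w\in\D$,
\[
1-\|f[w]\|_w\le\kappa(v,w)\,(1-\|f[v]\|_v).
\]
\end{lemma}

\begin{proof}
We may assume that $v=0$ and $\|f[w]\|_w<1$. Let $\|f[w]\|_w<a<1$, and pick $g$ with $g[w]=f[w]$ and $\|g\|\le a$. Write $f-g=b_wh$ and set
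\[
\phi=\frac{(1-|w|)^2\,\zeta}{(1-\bar w\zeta)^2},\qquad F=f-\phi h.
\]
Then $F[0]=f[0]$. On $\T$ we have $\phi=t\,b_w$, where $t(\xi)=(1-|w|)^2/|\xi-w|^2\in(0,1]$. By \eqref{eq:freeze},
\[
|F|_\xi=\big|(1-t(\xi))f+t(\xi)g\big|_\xi\le1-(1-a)t(\xi).
\]
Since $\int t\,d\mu_0=1/\kappa(0,w)$, Lemma \ref{lem:majorant} gives $\|f[0]\|_0\le1-(1-a)/\kappa(0,w)$. Now let $a$ decrease to $\|f[w]\|_w$.
\end{proof}

Two almost optimal representations of a vector differ by a real direction in which the ball of $\cF$ is almost flat. We next turn it into a complex direction in another fibre.

\begin{lemma}\label{lem:stable}
Let $v,w\in\D$, $\kappa=\kappa(v,w)$ and $0<\eps\le1$. If $f,g\in B_\cF$ satisfy $\|f[v]\|_v\ge1-\eps$ and $\|f[v]-g[v]\|_v<\eps$, then
\[
\|f[w]-g[w]\|_w\le\eps+2\kappa\,\omega_{Y_w}(2\kappa\eps).
\]
\end{lemma}

\begin{proof}
Assume $v=0$. Choose $d\in\cF$ with $d[0]=f[0]-g[0]$ and $\|d\|\le\eps$. The elements $f'=f/(1+\eps)$ and $g'=(g+d)/(1+\eps)$ lie in $B_\cF$. They have the same value at $0$, of norm at least $1-2\eps$. Write
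\[
m=\tfrac12(f'+g'),\qquad\tfrac12(f'-g')=\zeta h.
\]
By Lemma \ref{lem:harnack}, $\|m[w]\|_w\ge1-2\kappa\eps$.

For $|\lambda|\le1$ let $F_\lambda=m+\frac12(\lambda+\bar\lambda\zeta^2)h$. On $\T$ we have $\frac12(\lambda+\bar\lambda\xi^2)=\xi\Real(\bar\lambda\xi)$. So by \eqref{eq:freeze}, $|F_\lambda|_\xi$ is the seminorm of a convex combination of $f'$ and $g'$. Hence $F_\lambda\in B_\cF$, and
\[
\big\|m[w]+\tfrac12(\lambda+\bar\lambda w^2)h[w]\big\|_w\le1\qquad(|\lambda|\le1).
\]
The real linear map $\lambda\mapsto\lambda+\bar\lambda w^2$ is bounded below by $1-|w|^2$. It therefore sends $\overline\D$ onto a set containing $(1-|w|^2)\overline\D$, and so
\[
\tfrac12(1-|w|^2)\|h[w]\|_w\le\omega_{Y_w}(2\kappa\eps).
\]
To finish, use $f-g=d+2(1+\eps)\zeta h$ and $4|w|/(1-|w|^2)\le\kappa$.
\end{proof}

\section{Complex convexity}

Lemma \ref{lem:stable} uses the convexity of the fibre where we evaluate. A homeomorphism needs the estimate in both directions, and this is provided by the next result.

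\begin{theorem}\label{thm:propagation}
If one fibre of a Calder\'on module is complex uniformly convex, then all of them are.
\end{theorem}

\begin{proof}
Assume that $Y_0$ is complex uniformly convex, and let $w\in\D$. Consider sequences $(x_j)$, $(y_j)$ in $Y_w$ with $\|x_j\|_w\to1$ and $\|x_j+\lambda y_j\|_w<1$ for all $|\lambda|\le1$. It suffices to show that $\|y_j\|_w\to0$. All the elements of $\cF$ below depend on $j$. We omit this index, and $o(1)$ refers to $j\to\infty$.

Choose $f_1,f_2,f_3,f_4\in B_\cF$ whose values at $w$ are $x+y$, $x-y$, $x+iy$, $x-iy$. Put
\[
m=\tfrac14(f_1+f_2+f_3+f_4),\qquad k_1=\tfrac14(f_1-f_2),\qquad k_2=\tfrac14(f_3-f_4).
\]
For $s,t\in[-1,1]$, the element $m+sk_1+tk_2$ is a convex combination of $f_1,\dots,f_4$. Since $m[w]=x$, Lemma \ref{lem:harnack} gives $\|m[0]\|_0\to1$.

We have $(k_1+ik_2)[w]=0$, so $k_1+ik_2=b_wa$ for some $a\in\cF$. The element $h=k_1-ik_2$ satisfies $h[w]=y$ and $\|h\|\le1$. Moreover $\nu b_wa+\bar\nu h=2(\Real\nu)k_1-2(\operatorname{Im}\nu)k_2$ for $\nu\in\mathbb C$, so
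\begin{equation}\label{eq:flat}
\|m+\nu b_wa+\bar\nu h\|\le1\qquad(|\nu|\le\tfrac12).
\end{equation}

We claim that for each fixed $n\ge0$ there is $h_n\in\cF$ with $\|h-\zeta^nh_n\|=o(1)$. Take $h_0=h$, and suppose that $h_n$ has been found. Let $B=\zeta^nb_w$, so that $|B|=1$ on $\T$ and $|B(0)|\le|w|$. For $|\beta|\le\frac14$ define
\[
F_\beta=m+\bar\beta\,(B-B(0))\,a+\beta\,(1-\overline{B(0)}B)\,h_n.
\]
Fix $\xi\in\T$ and put $\nu=\bar\beta(B(\xi)-B(0))/b_w(\xi)$. Then $|\nu|\le\frac12$ and $\bar\nu\xi^n=\beta(1-\overline{B(0)}B(\xi))$. By \eqref{eq:freeze} and \eqref{eq:flat},
\[
|F_\beta|_\xi=|m+\nu b_wa+\bar\nu\zeta^nh_n|_\xi\le1+\tfrac12\|h-\zeta^nh_n\|.
\]
On the other hand, $F_\beta[0]=m[0]+\beta(1-|B(0)|^2)h_n[0]$. It follows that
\[
\sup\big\{\|m[0]+\lambda h_n[0]\|_0:|\lambda|\le\tfrac14(1-|w|^2)\big\}\le1+o(1).
\]
As $\|m[0]\|_0\to1$ and $Y_0$ is complex uniformly convex, $\|h_n[0]\|_0=o(1)$. Choose $d\in\cF$ with $d[0]=h_n[0]$ and $\|d\|=o(1)$, and write $h_n-d=\zeta h_{n+1}$. Then $\|h-\zeta^{n+1}h_{n+1}\|=o(1)$, which proves the claim.

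Finally $\|h_n\|=\|\zeta^nh_n\|\le1+o(1)$, so
\[
\|y\|_w=\|h[w]\|_w\le|w|^n\|h_n\|+o(1)\le|w|^n+o(1).
\]
Since $n$ is arbitrary, $\|y_j\|_w\to0$.
\end{proof}

Optimal functions need not exist in $\cF$, so we use sequences. An \emph{optimal sequence} for $x\in S_{Y_v}$ is a sequence $(f_n)$ in $B_\cF$ with $f_n[v]\to x$. Every $x\in S_{Y_v}$ has one, by axiom (b).

\begin{theorem}\label{thm:maps}
Let $\cF$ be a Calder\'on module with a complex uniformly convex fibre. Let $v,w\in\D$ and $\kappa=\kappa(v,w)$. For $x\in S_{Y_v}$ the limit
\[
U_{v,w}(x)=\lim_nf_n[w]
\]
exists and is the same for all optimal sequences $(f_n)$ for $x$. The map $U_{v,w}$ is a uniform homeomorphism of $S_{Y_v}$ onto $S_{Y_w}$, with inverse $U_{w,v}$. If $\|x-y\|_v<\eps\le1$, then
\begin{equation}\label{eq:modulus}
\|U_{v,w}(x)-U_{v,w}(y)\|_w\le\eps+2\kappa\,\omega_{Y_w}(2\kappa\eps).
\end{equation}
If $Y_v$ is $p$-uniformly smooth and $Y_w$ is $q$-uniformly convex, then $U_{v,w}$ is $\frac pq$-H\"older.
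\end{theorem}

\begin{proof}
All fibres are complex uniformly convex by Theorem \ref{thm:propagation}. So Lemma \ref{lem:stable} shows that $(f_n[w])$ is a Cauchy sequence. Interlacing two optimal sequences shows that the limit depends only on $x$. The limit has norm one by Lemma \ref{lem:harnack}. Hence $(f_n)$ is also an optimal sequence for $U_{v,w}(x)$, and $U_{w,v}U_{v,w}(x)=x$. By symmetry the two maps are inverse to each other.

Let $(f_n)$ and $(g_n)$ be optimal sequences for $x$ and $y$, and write $U=U_{v,w}$. Lemma \ref{lem:stable}, applied to $f_n$ and $g_n$ for large $n$, gives \eqref{eq:modulus}. The same estimate holds with $v$ and $w$ exchanged, so $U$ is a uniform homeomorphism.

Lemma \ref{lem:harnack}, applied to $\frac12(f_n+g_n)$, gives in the limit
\[
1-\big\|\tfrac12(Ux+Uy)\big\|_w\le\kappa\Big(1-\big\|\tfrac12(x+y)\big\|_v\Big).
\]
If $Y_w$ is $q$-uniformly convex, the left side is at least $c\|Ux-Uy\|_w^q$. If $Y_v$ is $p$-uniformly smooth, apply the defining inequality to $\frac12(x+y)$ and $\frac12(x-y)$. This gives
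\[
1-\|\tfrac12(x+y)\|_v\le1-\|\tfrac12(x+y)\|_v^p\le C\|x-y\|_v^p,
\]
and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply Theorems \ref{thm:propagation} and \ref{thm:maps} to $\cF(X_0,X_1)$.
\end{proof}

By \eqref{eq:modulus}, the map into the sphere of $Y_w$ is $\frac1q$-H\"older as soon as $\omega_{Y_w}(\eps)=O(\eps^{1/q})$.

\section{Daher's Theorem}

The space $\cH$ need not be a Calder\'on module. We shall build one from the interpolation spaces that lie over a closed curve. First we need to renorm those spaces uniformly.

For a Banach space $X$ and $n\ge2$ let
\[
\tau_n(X)=\sup_{x_1,\dots,x_n\in B_X}\ \min_{1\le k<n}\dist\big(\conv\{x_1,\dots,x_k\},\conv\{x_{k+1},\dots,x_n\}\big).
\]
This sequence is nonincreasing, and we denote its limit by $\tau(X)$. We use two classical theorems.
\begin{itemize}
\item (James \cite{James}; see \cite[Part 4]{Beauzamy}.) If $X$ is superreflexive then $\tau(X)=0$. Otherwise $\tau(X)\ge1$.
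\item (Pisier \cite{Pisier}.) A superreflexive space has an equivalent $q$-uniformly convex norm for some $q<\infty$.
\end{itemize}
In the second theorem the norm $N$ may be taken complex: replace it by $\sup_tN(e^{it}\,\cdot)$, which is still $q$-uniformly convex.

\begin{lemma}\label{lem:perturb}
Let $T,T':\cA\to\cB$ be bounded below by $\gamma>0$. Let $Q,Q'$ be the quotient maps onto $E=\cB/T\cA$ and $E'=\cB/T'\cA$, and put $\delta=2\|T-T'\|/\gamma$. Then
\begin{equation}\label{eq:gap}
\big|\,\|Qb\|-\|Q'b\|\,\big|\le\delta\|b\|\qquad(b\in\cB).
\end{equation}
If $\delta<\frac14$, then $E$ is superreflexive if and only if $E'$ is. Consequently, superreflexivity of the cokernel is preserved along norm continuous paths of embeddings.
\end{lemma}

\begin{proof}
In computing $\|Qb\|=\inf_a\|b-Ta\|$ we may assume $\|b-Ta\|\le\|b\|$, and then $\|a\|\le2\|b\|/\gamma$. So $\|Q'b\|\le\|Qb\|+\delta\|b\|$, and \eqref{eq:gap} follows by symmetry.

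Lift $x_1,\dots,x_n\in B_E$ to vectors $b_i$ of norm at most $2$. By \eqref{eq:gap}, $\|Q'b_i\|\le1+2\delta$, and the distances between convex hulls drop by at most $4\delta$ in passing from $(x_i)$ to $(Q'b_i)$. Thus $\tau(E')\ge(\tau(E)-4\delta)/(1+2\delta)$, and James' theorem gives the second assertion. For the last one, note that a compact set of embeddings has a common lower bound $\gamma$, and subdivide the path.
\end{proof}

\begin{definition}
An \emph{analytic family of embeddings} is a function $T$ with values in $\mathcal L(\cA,\cB)$, holomorphic near $\overline\D$, such that $T(\zeta)$ is an embedding for $|\zeta|\le1$. We write $Q_\zeta$ for the quotient map onto $E_\zeta=\cB/T(\zeta)\cA$.

The family \emph{has dual sections} if for every $w\in\D$ there is a constant $C_w$ with the following property. For every $x^*\in\ker T(w)^*=E_w^*$ there is a $\cB^*$-valued function $g$, holomorphic near $\overline\D$, with
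\[
g(w)=x^*,\qquad T(\xi)^*g(\xi)=0,\qquad\|g(\xi)\|\le C_w\|x^*\|\qquad(\xi\in\T).
\]
\end{definition}

\begin{proposition}\label{prop:family}
Let $T$ be an analytic family of embeddings with dual sections, and suppose that $E_0$ is superreflexive. Then the spheres of the spaces $E_w$, $w\in\D$, are mutually bi-H\"older homeomorphic. If $\cB$ is $p$-uniformly smooth and $q$-uniformly convex, the exponent may be taken to be $\frac pq$ in both directions.
\end{proposition}

\begin{proof}
\emph{Step 1: norms on the boundary.} Regard $\T$ as an index set and consider
\[
\bigoplus_{\xi\in\T}T(s\xi):\ell_2(\T;\cA)\to\ell_2(\T;\cB),\qquad0\le s\le1.
\]
By compactness of $\overline\D$, this is a norm continuous path of embeddings. Its cokernels are the spaces $(\bigoplus_\xi E_{s\xi})_2$. For $s=0$ we get $\ell_2(\T;E_0)$, which is superreflexive. By Lemma \ref{lem:perturb}, so is $(\bigoplus_\xi E_\xi)_2$.

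Apply Pisier's theorem to this sum and restrict the new norm to the summands. We obtain $q<\infty$, $L<\infty$, $c>0$ and norms $N_\xi$ on $E_\xi$ which are $q$-uniformly convex with constant $c$ and satisfy
\[
\|\cdot\|_{E_\xi}\le N_\xi\le L\|\cdot\|_{E_\xi}.
\]
No measurability in $\xi$ will be needed. If $\cB$ is $p$-uniformly smooth and $q$-uniformly convex, we take instead $N_\xi=\|\cdot\|_{E_\xi}$.

\emph{Step 2: the module.} Let $\cF$ consist of the $\cB$-valued functions holomorphic near $\overline\D$. Put $f[\zeta]=Q_\zeta f(\zeta)$ and $|f|_\xi=N_\xi(f[\xi])$. Let $Y_w$ be $E_w$ with the seminorm $\|y\|_w=\inf\{\|f\|:f[w]=y\}$.

Constant functions show that $\|y\|_w\le L\|y\|_{E_w}$. Conversely, let $f[w]=y$, let $x^*\in E_w^*$ be a norming functional for $y$, and let $g$ be a dual section through $x^*$. The maximum principle gives
\[
\|y\|_{E_w}=|\langle g(w),f(w)\rangle|\le\sup_{\xi\in\T}|\langle g(\xi),f(\xi)\rangle|\le C_w\sup_{\xi\in\T}\|f[\xi]\|_{E_\xi}\le C_w\|f\|.
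\]
So $Y_w$ is $E_w$ with an equivalent norm, and axioms (a) and (b) hold. If $f[w]=0$, then $f(w)=T(w)a$ for some $a\in\cA$. The function $h=(f-T(\cdot)a)/b_w$ belongs to $\cF$, and $\|f-b_wh\|=\|T(\cdot)a\|=0$. Thus $\cF$ is a Calder\'on module.

\emph{Step 3: the fibres.} Let $x,y$ lie in the open unit ball of $Y_w$, and choose $f,g\in B_\cF$ with $f[w]=x$ and $g[w]=y$. The function $u(\xi)=\|(f-g)[\xi]\|_{E_\xi}$ is continuous by \eqref{eq:gap}, and
\[
|\tfrac12(f+g)|_\xi\le1-c\,u(\xi)^q,\qquad|f-g|_\xi\le L\,u(\xi).
\]
Two applications of Lemma \ref{lem:majorant}, with Jensen's inequality, give
\[
\|\tfrac12(x+y)\|_w\le1-c\Big(\int u\,d\mu_w\Big)^q\le1-cL^{-q}\|x-y\|_w^q.
\]
So every $Y_w$ is $q$-uniformly convex, and in particular complex uniformly convex. Theorem \ref{thm:maps}, with $p=1$, proves the first assertion.

Under the additional hypothesis on $\cB$, the spaces $E_\xi$ are $p$-uniformly smooth with a common constant $C$, and $\xi\mapsto|f|_\xi$ is continuous for each $f$. For any $f,g\in\cF$ with $f[w]=x$ and $g[w]=y$, Lemma \ref{lem:majorant} and Jensen's inequality give
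\[
\|x+y\|_w^p+\|x-y\|_w^p\le\int\big(|f+g|_\xi^p+|f-g|_\xi^p\big)\,d\mu_w(\xi)\le2\|f\|^p+C\|g\|^p.
\]
Taking infima, every $Y_w$ is $p$-uniformly smooth. Theorem \ref{thm:maps} now gives the exponent $\frac pq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose first that $\fS_0$ is superreflexive. Let $z\in\St$ and $\theta=\Real z$, and lift $x_1,\dots,x_n\in B_{\cX_z}$ to elements $\vec a_i\in\cH$ of norm at most $2$. For some $k$ there is an element of $\conv\{\vec a_i:i\le k\}-\conv\{\vec a_i:i>k\}$ whose norm in $\fS_0$ is at most $2\tau_n(\fS_0)$. Its norm in $\fS_1(e)$ is at most $4$. By Lemma \ref{lem:shift}(2),
\[
\tau_n(\cX_z)\le8e\,\tau_n(\fS_0)^{1-\theta}\longrightarrow0,
\]
so $\cX_z$ is superreflexive. The case of $\fS_1$ is symmetric.

Now suppose that $\cX_{z_0}$ is superreflexive. By Lemmas \ref{lem:shift}(1) and \ref{lem:perturb}, every $\cX_z$ is. Given $z,w\in\St$, take a conformal map $\psi:\D\to\St$ with $\psi(0)=z$, and a number $s$ with $|\psi^{-1}(w)|<s<1$. Let
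\[
T(\zeta)=R-e^{\psi(s\zeta)}:\cH\to\cH.
\]
This is an analytic family of embeddings with $E_\zeta=\cX_{\psi(s\zeta)}$. Both $\cX_z$ and $\cX_w$ occur among the spaces $E_\zeta$ with $\zeta\in\D$.

The same formula defines invertible operators $\widetilde T(\zeta)$ on $\cK$. Given $v\in\D$ and $x^*\in\cH^*$ vanishing on $T(v)\cH$, extend $x^*$ to $\Lambda\in\cK^*$ with the same norm, and put
\[
g(\zeta)=\Lambda\circ\widetilde T(v)\,\widetilde T(\zeta)^{-1}\big|_{\cH}.
\]
Then $g$ is holomorphic near $\overline\D$, $g(v)=x^*$, and $g(\zeta)$ vanishes on $T(\zeta)\cH$. On $\T$ its norm is at most a constant times $\|x^*\|$. So $T$ has dual sections, and Proposition \ref{prop:family} applies. For the last assertion, note that $\cH\subset\cK$ is $p$-uniformly smooth and $q$-uniformly convex when $\fS_0$ and $\fS_1$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The operators on the path have a common lower bound $\gamma>0$, and all their cokernels are superreflexive by Lemma \ref{lem:perturb}. Compositions of H\"older maps are H\"older, so after subdividing we may assume that $\|T_1-T_0\|\le\gamma/16$.

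Let $S=2(T_1-T_0)$ and $T(\zeta)=T_0+\zeta S$. Then $T(0)=T_0$, $T(\frac12)=T_1$, and $T(\zeta)$ is bounded below by $\gamma/2$ on $\overline\D$. Fix $w\in\D$ and $g_0\in\ker T(w)^*$. By the Hahn--Banach theorem we may choose inductively $g_{n+1}\in\cB^*$ with
\[
T(w)^*g_{n+1}=-S^*g_n,\qquad\|g_{n+1}\|\le\tfrac2\gamma\|S^*g_n\|\le\tfrac14\|g_n\|.
\]
The series $g(\zeta)=\sum_n(\zeta-w)^ng_n$ converges for $|\zeta-w|<4$. It satisfies $T(\zeta)^*g(\zeta)=0$, and $\|g(\xi)\|\le2\|g_0\|$ on $\T$. So $T$ has dual sections, and Proposition \ref{prop:family} applies.
\end{proof}

We close this section with some examples.

\subsection{Methods with one superreflexive endpoint}
Let $X_0$ be superreflexive and $1<r<\infty$. The space $\ell^r(\Z;X_0)$ is superreflexive, and so are the Fourier, Rademacher and Gaussian structures, which are isometric to subspaces of $L_r(X_0)$. The same holds for the James type structure of \cite[Section 5]{Correa}, a complex interpolation space with endpoint $\ell^2(\Z;X_0)$. Theorem \ref{thm:A} applies to each of these choices of $\fS_0$, with $X_1$ and $\fS_1$ arbitrary. In particular we do not need the boundedness of the modulations $(x_k)\mapsto(e^{iks}x_k)$, which is assumed in the reiteration theorem of \cite[Example 6.6]{LL}.

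\subsection{The exponent}
For $q=2$, no exponent larger than $\frac pq$ is valid for all $z,w$ in Theorem \ref{thm:A}. Let $1\le p<2$, $\fS_0=\ell^p(\Z;\ell_p)$ when $p>1$, and $\fS_1=\ell^2(\Z;\ell_2)$. For $p>1$ these are $p$-uniformly smooth and $2$-uniformly convex, and the scale consists of the spaces $\ell_r$, $p<r<2$. Suppose that $p<r<s<2$ and that $U:S_{\ell_r}\to S_{\ell_s}$ is an $\alpha$-H\"older uniform homeomorphism. Apply the Enflo type $s$ inequality of $\ell_s$ to the image of the cube $n^{-1/r}\{-1,1\}^n$. It gives $1\le Cn^{1-\alpha s/r}$ for all $n$, so $\alpha\le r/s$. This ratio can be arbitrarily close to $p/2$. The case $p=1$ follows by letting $p$ decrease to $1$.

\subsection{Nonreflexive scales}
Theorem \ref{thm:C} applies to every complex scale which passes isometrically through a subspace of $L_1$ or of the dual of a $C^*$-algebra. Such a scale need not contain a reflexive space, as the couple $(\ell_1(\ell_1),\ell_1(c_0))$ shows. If one interior space is isometric to $L_1(\mu)$, then composing with a Mazur map shows that every sphere in the interior of the scale is uniformly homeomorphic to the sphere of a Hilbert space.

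\section{A counterexample}

Let $1\le r<\infty$. Let $\pi:E\to G$ be an operator of norm at most one such that every $g\in G$ has a preimage of norm at most $2\|g\|$. For $0\le\theta\le1$, let $W_\theta$ be the space of sequences $x=(u_k,g_k)_{k\in\Z}$ in $E\oplus G$ with
\[
\|x\|_{W_\theta}=\Big(\sum_ke^{rk(\theta-\frac12)}\big(\|u_k\|^r+\|g_k\|^r\big)\Big)^{1/r}<\infty.
\]
Consider the closed subspace
\[
V_\theta=\{x\in W_\theta:\pi u_k=g_k-g_{k-1}\text{ for all }k\}.
\]

\begin{lemma}\label{lem:scale}
The couple $(V_0,V_1)$ is regular, and $[V_0,V_1]_\theta=(V_0,V_1)_{\theta,r}=V_\theta$ with equivalent norms for $0<\theta<1$.
\end{lemma}

\begin{proof}
Both methods, applied to $(W_0,W_1)$, give $W_\theta$ \cite[Section 5.6]{BeLo}. The equations $\pi u_k=g_k-g_{k-1}$ hold throughout $V_0+V_1$. So both interpolation spaces of $(V_0,V_1)$ are continuously contained in $V_\theta$.

Conversely, let $0\le\theta\le1$ and $x=(u_k,g_k)\in V_\theta$. Choose $\tilde g_k\in E$ with $\pi\tilde g_k=g_k$ and $\|\tilde g_k\|\le2\|g_k\|$. Let $x^{(k)}$ be the sequence whose entries are
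\[
(u_k+\tilde g_{k-1},\,g_k)\ \text{ in position }k,\qquad(-\tilde g_k,\,0)\ \text{ in position }k+1,
\]
and zero elsewhere. Since $\pi(u_k+\tilde g_{k-1})=g_k$, we have $x^{(k)}\in V_0\cap V_1$. Also $\sum_kx^{(k)}=x$ coordinatewise. Put $c_k=\|u_k\|+\|g_k\|+\|g_{k-1}\|$. With an absolute constant $C$,
\begin{equation}\label{eq:pieces}
\|x^{(k)}\|_{W_\eta}\le Ce^{k(\eta-\frac12)}c_k\quad(0\le\eta\le1),\qquad\big\|(e^{k(\theta-\frac12)}c_k)_k\big\|_{\ell^r}\le C\|x\|_{W_\theta}.
\end{equation}
Each position lies in the support of at most two of the $x^{(k)}$. So $\sum_kx^{(k)}$ converges to $x$ in $V_\theta$, and the cases $\theta=0,1$ give regularity.

Let $0<\theta<1$. By \eqref{eq:pieces} and the same property of the supports, the series
\[
f(z)=e^{(z-\theta)^2}\sum_ke^{k(\theta-z)}x^{(k)}
\]
converges in $\cF(V_0,V_1)$, with $\|f\|\le C'\|x\|_{W_\theta}$ and $f(\theta)=x$. This settles the complex method. For the real method, \eqref{eq:pieces} gives
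\[
e^{k\theta}\max\{\|x^{(k)}\|_{V_0},\,e^{-k}\|x^{(k)}\|_{V_1}\}\le Ce^{k(\theta-\frac12)}c_k.
\]
So $x=\sum_kx^{(k)}$ is a representation for the discrete $J$-method, of norm at most $C'\|x\|_{W_\theta}$.
\end{proof}

\begin{lemma}\label{lem:critical}
For $\theta\in[0,1]\setminus\{\frac12\}$ the space $V_\theta$ is isomorphic to $\ell_r(E)$. The space $V_{1/2}$ contains a $2$-isomorphic copy of every finite dimensional subspace of $G$.
\end{lemma}

\begin{proof}
On the $G$-valued part of $W_\theta$, the shift $R$ is $e^{\theta-1/2}$ times a surjective isometry. So $1-R$ is invertible there when $\theta\ne\frac12$. In that case $(u_k,g_k)_k\mapsto(u_k)_k$ is an isomorphism of $V_\theta$ onto a weighted $\ell_r(E)$.

Let $G_0\subset G$ be finite dimensional, and let $\sigma:G_0\to E$ be a linear map with $\pi\sigma g=g$ for $g\in G_0$. Choose a unit vector $\phi\in\ell^r(\Z)$ with $\|\sigma\|\,\|\phi-R\phi\|_{\ell^r}\le1$. The normalized indicator of a long interval will do. The map
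\[
g\mapsto\big((\phi_k-\phi_{k-1})\sigma g,\ \phi_kg\big)_{k\in\Z}
\]
sends $G_0$ into $V_{1/2}$, and the norm of the image of $g$ lies between $\|g\|$ and $2\|g\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For (1), take $r=1$, $E=\ell_1$, $G=c_0$ and a quotient map $\pi$. For (2), take $r=2$,
\[
E=\Big(\bigoplus_n\ell_1^{m_n}\Big)_2,\qquad G=\Big(\bigoplus_n\ell_\infty^n\Big)_2,
\]
and let $\pi$ send the unit vector basis of $\ell_1^{m_n}$ onto a $\frac12$-net of the ball of $\ell_\infty^n$. Assertions (1) and (2) follow from Lemmas \ref{lem:scale} and \ref{lem:critical}.

In both cases $\ell_r(E)$ has an unconditional basis and cotype $2$. By the theorem of Odell and Schlumprecht \cite{OS}, the sphere of such a space is uniformly homeomorphic to that of $\ell_2$. This covers every $\theta\ne\frac12$. On the other hand, $V_{1/2}$ contains the spaces $\ell_\infty^n$ uniformly. By a theorem of Enflo \cite{Enflo} (see also \cite{OS}), the sphere of such a space is not uniformly homeomorphic to any subset of a Hilbert space.
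\end{proof}

\section{Final remarks}

In Theorem \ref{thm:D}(2) we may renorm $V_0$ and $V_1$ to be strictly convex and take $\fS_j=\ell^2(\Z;V_j)$. These structures are reflexive, strictly convex, reflection invariant and of $c_0$ type, and $\cX_\theta=(V_0,V_1)_{\theta,2}$. So reflexivity cannot replace superreflexivity in Theorem \ref{thm:A}, even in the presence of all these properties. Theorem \ref{thm:D}(1) shows that the hypothesis of Theorem \ref{thm:C} must be read isometrically. It is not enough that the endpoints and all but one of the interior spaces be isomorphic to a complex uniformly convex space.

The H\"older constants we obtain depend on $z$ and $w$. We do not recover the modulus of continuity independent of $z$ and $w$ that is asserted in \cite[Proposition 5.7]{Correa} for the map of Observation \ref{obs:zero}. Nor do we reach the endpoints, which are the subject of \cite{CFGT}.

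By \eqref{eq:gap}, the cokernels of nearby embeddings are close in the Kadets distance of \cite{KO}. Theorem \ref{thm:B} thus suggests a question that we leave open. If $X$ is superreflexive and $Y$ is sufficiently close to $X$ in the Kadets distance, must $S_X$ and $S_Y$ be uniformly homeomorphic?

\begin{thebibliography}{99}

\bibitem{ANNRW} A. Andoni, A. Naor, A. Nikolov, I. Razenshteyn and E. Waingarten, \emph{H\"older homeomorphisms and approximate nearest neighbors}, Proc. 59th IEEE Symposium on Foundations of Computer Science, 2018.

\bibitem{Beauzamy} B. Beauzamy, \emph{Introduction to Banach spaces and their geometry}, 2nd ed., North-Holland, 1985.

\bibitem{BeLi} Y. Benyamini and J. Lindenstrauss, \emph{Geometric nonlinear functional analysis, Vol. 1}, Amer. Math. Soc., 2000.

\bibitem{BeLo} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

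\bibitem{CCRSW} R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher and G. Weiss, \emph{A theory of complex interpolation for families of Banach spaces}, Adv. Math. 43 (1982).

\bibitem{Correa} W. Corr\^ea, \emph{Uniform homeomorphisms between spheres induced by interpolation methods}, arXiv:2211.15996. References are to the version of November 2022.

\bibitem{CFGT} W. Corr\^ea, V. Ferenczi, R. Gesing and P. Tradacete, \emph{Extremes of interpolation scales of Banach spaces}, arXiv:2405.03867.

\bibitem{CKMR} M. Cwikel, N. Kalton, M. Milman and R. Rochberg, \emph{A unified theory of commutator estimates for a class of interpolation methods}, Adv. Math. 169 (2002).

\bibitem{CR} M. Cwikel and S. Reisner, \emph{Interpolation of uniformly convex Banach spaces}, Proc. Amer. Math. Soc. 84 (1982).

\bibitem{Daher} M. Daher, \emph{Hom\'eomorphismes uniformes entre les sph\`eres unit\'e des espaces d'interpolation}, Canad. Math. Bull. 38 (1995).

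\bibitem{DGT} W. Davis, D. J. H. Garling and N. Tomczak-Jaegermann, \emph{The complex convexity of quasi-normed linear spaces}, J. Funct. Anal. 55 (1984).

\bibitem{Dilworth} S. Dilworth, \emph{Complex convexity and the geometry of Banach spaces}, Math. Proc. Cambridge Philos. Soc. 99 (1986).

\bibitem{DT} S. Dineen and R. Timoney, \emph{Complex geodesics on convex domains}, Progress in functional analysis, North-Holland, 1992.

\bibitem{Enflo} P. Enflo, \emph{On a problem of Smirnov}, Ark. Mat. 8 (1969).

\bibitem{Figiel} T. Figiel, \emph{On the moduli of convexity and smoothness}, Studia Math. 56 (1976).

\bibitem{GM} D. J. H. Garling and S. Montgomery-Smith, \emph{Complemented subspaces of spaces obtained by interpolation}, J. London Math. Soc. 44 (1991).

\bibitem{Globevnik} J. Globevnik, \emph{On complex strict and uniform convexity}, Proc. Amer. Math. Soc. 47 (1975).

\bibitem{James} R. C. James, \emph{Some self-dual properties of normed linear spaces}, Ann. of Math. Studies 69, Princeton Univ. Press, 1972.

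\bibitem{KO} N. Kalton and M. Ostrovskii, \emph{Distances between Banach spaces}, Forum Math. 11 (1999).

\bibitem{LL} N. Lindemulder and E. Lorist, \emph{A discrete framework for the interpolation of Banach spaces}, Adv. Math. 440 (2024). Numbering as cited in \cite{Correa}.

\bibitem{OS} E. Odell and T. Schlumprecht, \emph{The distortion problem}, Acta Math. 173 (1994).

\bibitem{Pisier} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975).

\bibitem{Vesentini} E. Vesentini, \emph{Complex geodesics}, Compositio Math. 44 (1981).

\end{thebibliography}

\end{document}
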